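\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title[Severi varieties on Enriques surfaces]{A short proof of the nonemptiness of Severi varieties on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto, Dedieu, Galati and Knutsen showed that on a general polarized Enriques surface $(S,L)$ every Severi variety of irreducible nodal curves of positive genus in $|L|$ has a regular component, provided $L$ is not numerically $2$-divisible. We give a short proof, which treats all these polarizations at once by deforming curves from a single smooth Enriques surface. It only requires that $L$ is not $2$-divisible in $\Pic(S)$.
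\end{abstract}

\maketitle

\section{Introduction}

Given a line bundle $L$ on a smooth complex projective surface $S$, the irreducible curves in $|L|$ with exactly $\delta$ nodes and no other singularities form the \emph{Severi variety} $V_{|L|,\delta}(S)$. Each node should impose one condition, and a component of dimension $\dim|L|-\delta$ is called \emph{regular}.

The first question about these varieties is whether they are nonempty. For the plane the answer goes back to Severi \cite{Sev}. For general K3 surfaces it is due to Mori--Mukai \cite{MM} and Chen \cite{Ch1}, and for general abelian surfaces to Knutsen, Lelli-Chiesa and Mongardi \cite{KLM}.

Here we are concerned with Enriques surfaces. For $g\geq 2$, write $\E_g$ for the moduli space of pairs $(S,L)$ consisting of an Enriques surface and an ample line bundle with $L^2=2g-2$. For such a pair $\dim|L|=g-1$, so regular components can exist only if $\delta<g$. The space $\E_g$ is usually reducible, and its components were described by Knutsen \cite{Kn}. We prove:

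\begin{thm}\label{thm:main}
Let $\E$ be an irreducible component of $\E_g$ whose polarizations are not $2$-divisible in the Picard group, and let $(S,L)\in\E$ be general. For every $0\leq\delta<g$, the variety $V_{|L|,\delta}(S)$ is nonempty and has a regular component, of dimension $g-1-\delta$.
\end{thm}

For $L$ not $2$-divisible in $\Num(S)$, this is the theorem of Ciliberto, Dedieu, Galati and Knutsen \cite[Thm.~1.1]{CDGK}. The statement above also covers the polarizations $2D+K_S$, at no extra cost. Like \cite{CDGK}, we do not treat the polarizations $2D$.

The proof in \cite{CDGK} degenerates $S$ to the union of a rational surface and an elliptic ruled surface. It needs existence theorems for logarithmic Severi varieties on both components, one of them resting on the companion paper \cite{CDGK2}. It then matches curves along the double curve, deforms a tacnode, and ends with a case analysis on the polarization. We keep two of its ideas: the reduction to elliptic curves (cf.\ \cite[Cor.~1]{note}), and the decomposition of $L$ into isotropic classes given by \cite{Kn}.

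Our curves come instead from one smooth Enriques surface, independent of $L$. It carries a smooth half-fiber $E$ and ten rational curves $T_0,\dots,T_9$, each of which survives exactly along one coordinate hyperplane of the ten-dimensional deformation space. We leave these hyperplanes one at a time. First we attach $T_0$ to an \'etale cover of $E$ and smooth the union. The result is a bisection of an elliptic pencil, which makes its singularities easy to control. At each later step we attach several copies of $T_n$ at distinct points of the curve already built, and smooth again. On the K3 cover, two such copies deform to discs with intersection number $-2+1+1=0$. They therefore move apart, and the curve stays nodal.

Smoothing reducible curves that live on a special smooth surface is the method of Bogomolov, Mumford and Mori--Mukai \cite{MM} for K3 surfaces. It was developed with stable maps in \cite{BHT,LL,Ke,CGL}, where several copies of one rational curve are also used. Combs go back to \cite{KMM}, and Chen \cite{Ch2} proved nodality starting from nonreduced limits on an elliptic K3 surface. Singular rational curves on special Enriques surfaces that split into two smooth curves on the K3 cover, as $T_0$ and $T_9$ do, are studied in \cite{HS,Pe}.

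The special surface is constructed in \S\ref{sec:special}, and the two smoothing steps are carried out in \S\ref{sec:combs}. In \S\ref{sec:iso} we put the polarizations in a convenient form, and in \S\ref{sec:proof} we conclude.

\section{A special Enriques surface}\label{sec:special}

In this section we construct the surface from which all our curves will come. We first recall some classical facts, for which we refer to \cite[VIII.15--21]{BHPV} and \cite{CD}. Linear and numerical equivalence are written $\sim$ and $\equiv$, and a \emph{nodal} curve is a reduced curve with at most nodes.

Let $S$ be an Enriques surface and $\pi:X\to S$ its K3 cover, with involution $\iota$. Then $\Pic(S)=H^2(S,\ZZ)$ has torsion subgroup $\{0,K_S\}$, and the only irreducible curves of negative square are the $(-2)$-curves. A primitive nef isotropic class in $\Num(S)$ contains exactly two effective divisors, the \emph{half-fibers} of an elliptic pencil, and they differ by $K_S$. A half-fiber is a smooth elliptic curve, a rational curve with one node, or a cycle of $(-2)$-curves. The restriction of $K_S$ to it is nontrivial, and its preimage is a fiber of an elliptic pencil on $X$.

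\subsection{The Enriques lattice}
The lattice $\Num(S)$ is isometric to the even unimodular lattice $M$ of signature $(1,9)$. It is generated by vectors $e_0,\dots,e_9$, with $e_i^2=0$ and $e_i\cdot e_j=1$ for $i\neq j$, together with
\[ f=\tfrac13(e_0+\dots+e_9)-e_8-e_9. \]
Thus $e_1,\dots,e_9,f$ is a basis, and
\[ f^2=0,\qquad f\cdot e_0=\dots=f\cdot e_7=1,\qquad f\cdot e_8=f\cdot e_9=2. \]
A \emph{root} is a vector of square $-2$. The roots
\[ \alpha_i=e_{i+1}-e_i\quad(0\leq i\leq 8),\qquad \alpha_9=f-e_7 \]
form another basis, in which the coefficients of any root are all $\geq0$ or all $\leq 0$ \cite[\S2.5]{CD}. Define $h\in M$ by $h\cdot\alpha_i=1$ for all $i$. Then $h$ is orthogonal to no root, and $h\cdot e_i=30+i$, $h\cdot f=38$, $h^2=1240$.

\begin{lemma}\label{lem:roots}
Let $p\in M$ be primitive and isotropic, and let $r,\beta\in p^\perp$ be roots with $r-\beta\in 2M$. Then $r=\pm\beta+2np$ for some $n\in\ZZ$.
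\end{lemma}

\begin{proof}
The vectors $\frac12(r\pm\beta)$ lie in the even negative semidefinite lattice $p^\perp$, and their squares add up to $-2$. So one of them is isotropic, hence a multiple of $p$.
\end{proof}

\subsection{Periods}
Let $U=\ZZ u\oplus\ZZ v$, with $u^2=v^2=0$ and $u\cdot v=1$, and set
\[ \Lambda=M\oplus M\oplus U,\qquad \rho(x,y,z)=(y,x,-z). \]
A \emph{marking} of $S$ is an isometry $H^2(X,\ZZ)\cong\Lambda$ carrying $\iota^*$ to $\rho$. It identifies $\Num(S)$ with $M$ in such a way that $\pi^*x=(x,x,0)$ and $\pi_*(x,y,z)=x+y$. The anti-invariant lattice $\Lambda^-$ has signature $(2,10)$. It consists of the vectors
\[ [x,z]:=(x,-x,z),\qquad\text{with}\quad [x,z]^2=2x^2+z^2. \]
The \emph{period} $H^{2,0}(X)$ is a point of
\[ \mathcal D=\{\CC\Omega\subset\Lambda^-\otimes\CC \;:\; \Omega^2=0,\ \Omega\cdot\overline\Omega>0\}. \]
We use two theorems of Horikawa (see \cite[VIII.19 and VIII.21]{BHPV}). The period map is a local isomorphism from the base of the Kuranishi family of $S$ to $\mathcal D$. Every point of $\mathcal D$ orthogonal to no root of $\Lambda^-$ is the period of a marked Enriques surface.

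\subsection{The configuration of curves}

\begin{prop}\label{prop:special}
There are a marked Enriques surface $S_0$, a smooth half-fiber $E\equiv e_1$ on it, and smooth rational curves $\Gamma_0,\dots,\Gamma_9$ on its K3 cover $X_0$, mapping birationally to curves $T_i=\pi(\Gamma_i)$, such that:
\begin{itemize}
\item[(i)] $T_i\equiv\alpha_i$ for $1\leq i\leq 8$, and $T_0,T_9$ are the two half-fibers of class $f$.
\item[(ii)] The curve $E+T_0+\dots+T_9$ is nodal.
\item[(iii)] On $\wt E=\pi^{-1}(E)$, no point $x$ lying over $T_0+\dots+T_9$ satisfies $2x\sim(\pi^*T_0)|_{\wt E}$.
\item[(iv)] The Kuranishi family $\{S_t\}_{t\in B}$ of $S_0$ is parametrized by a polydisc $B$ with coordinates $t_0,\dots,t_9$, such that the class of $\Gamma_i$ is algebraic on the K3 cover $X_t$ if and only if $t_i=0$. The curve $\Gamma_i$ deforms along $\{t_i=0\}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{The period.} Consider the following roots of $\Lambda$:
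\[ \gamma_0=(f-e_0,e_0,2v),\qquad \gamma_i=(\alpha_i,0,0)\quad(1\leq i\leq8),\qquad \gamma_9=(f-e_0,e_0,u). \]
Set $\lambda_i=\gamma_i-\rho\gamma_i$ and $\mu_\pm=\frac12(\lambda_9\pm\lambda_0)$. Let $N\subset\Lambda^-$ be generated by
\[ \lambda_i=[\alpha_i,0]\quad(1\leq i\leq 8),\qquad \mu_+=[f-2e_0,\,u+2v],\qquad \mu_-=[0,\,u-2v]. \]
These ten vectors have square $-4$, and their only other nonzero products are $\lambda_i\cdot\lambda_{i+1}=2$ for $1\leq i\leq 7$ and $\lambda_7\cdot\mu_+=2$. So $N$ is the root lattice $D_9\oplus A_1$ with its form multiplied by $-2$.

The sublattice $N$ is primitive. Indeed, suppose that $[x,z]=\sum_{i=1}^8 c_i\lambda_i+c_+\mu_++c_-\mu_-$ lies in $\Lambda^-$, with rational coefficients. Then $c_+=x\cdot e_0$ is an integer. Hence so are the $c_i$, as the $\alpha_i$ belong to a basis, and so is $c_-$, as $z\cdot v=c_++c_-$.

The orthogonal complement of $N$ in $\Lambda^-$ is positive definite of rank two. An isotropic vector $\Omega\neq0$ in its complexification gives a point of $\mathcal D$ with $\Omega^\perp\cap\Lambda^-=N$. All squares in $N$ are divisible by $4$, so this point is the period of a marked Enriques surface $S_0$. The $\gamma_i$ are algebraic on $X_0$, because $2\Omega\cdot\gamma_i=\Omega\cdot\lambda_i=0$.

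The preimage of a $(-2)$-curve $R\subset S_0$ consists of two disjoint $(-2)$-curves. The product of the reflections in these commutes with $\rho$, fixes $\Omega$, and induces on $M$ the reflection in $R$. Changing the marking by such products and by $\pm1$, we may assume that $h$ is nef. It is then ample, since it is orthogonal to no root.

\smallskip
\emph{The curves on $S_0$ modulo $2$.} If $\gamma=(x,y,z)\in\Pic(X_0)$, then $\gamma-\rho\gamma=[x-y,2z]$ lies in $N$, and $x-y$ is congruent to $\pi_*\gamma$ modulo $2M$. Hence
\begin{equation}\label{eq:push}
\pi_*\Pic(X_0)\subset\langle\alpha_1,\dots,\alpha_8,f\rangle+2M.
\end{equation}
Now let $\gamma$ be a component of the preimage of a $(-2)$-curve $R$. Then $[x-y,2z]$ has square $-4$, so it belongs to the root system $D_9\oplus A_1$. It is therefore either $\pm\mu_-$, or a combination of $\lambda_1,\dots,\lambda_8,\mu_+$ in which $\mu_+$ has coefficient $0$ or $\pm1$. As its $U$-component is divisible by $2$, it involves only $\lambda_1,\dots,\lambda_8$. Thus, for every $(-2)$-curve $R$,
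\begin{equation}\label{eq:mod2}
R-\beta\in2M\quad\text{for some }\beta=e_j-e_i,\quad 1\leq i<j\leq9.
\end{equation}
In particular $R\cdot e_0$ is even. It is also nonnegative, because $h\cdot R>0$ makes $R$ a nonnegative combination of $\alpha_0,\dots,\alpha_9$.

\smallskip
\emph{The classes $e_1$ and $f$ are nef.} Let $p$ be one of them. As $p^2=0$ and $p\cdot h>0$, it suffices to show that $R\cdot p\geq0$ for $R$ as in \eqref{eq:mod2}. Note that $p\cdot e_0=1$ and $p\cdot\beta\in\{0,1\}$. The complement of $\langle e_0,p\rangle$ is negative definite, so
\[ -2=R^2\leq 2(R\cdot e_0)(R\cdot p). \]
This settles the case $R\cdot e_0\geq2$. If $R\cdot e_0=0$, then $R\equiv\pm\beta+2ne_0$ by Lemma \ref{lem:roots}. Since $h\cdot R>0$, $1\leq h\cdot\beta\leq8$ and $h\cdot e_0=30$, either $R\equiv\beta$ or $n\geq1$. In both cases $R\cdot p\geq0$.

Let $E$ be a half-fiber of class $e_1$. If $E$ were singular, its components would be rational, so their normalizations would lift to $X_0$ and $e_1$ would lie in $\pi_*\Pic(X_0)$. This contradicts \eqref{eq:push}, as $e_1,\alpha_1,\dots,\alpha_8,f$ is a basis of $M$. So $E$ is smooth.

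\smallskip
\emph{Proof of} (i). Each $\gamma_i$ has square $-2$ and positive degree on $\pi^*h$, so it is the class of an effective divisor $\Gamma_i$. For $1\leq i\leq8$ the degree is $1$, so $\Gamma_i$ is integral. For $i=0,9$ the divisor $\pi_*\Gamma_i\equiv f$ is a half-fiber. It is not a cycle of $(-2)$-curves, because $f\cdot e_0$ is odd. So it is integral, and so is $\Gamma_i$. Thus all the $\Gamma_i$ are smooth rational curves, birational to their images. Finally $T_0\neq T_9$, because $\gamma_0\neq\gamma_9,\rho\gamma_9$.

\smallskip
\emph{Proof of} (ii). Each component is nodal. Two distinct components have intersection number $1$ if they are joined in the following graph, and $0$ otherwise.
\begin{center}
\begin{tikzpicture}[xscale=1.15,yscale=0.9]
\node (E) at (0,0) {$E$};
\foreach \i in {1,...,8} {\node (T\i) at (\i,0) {$T_{\i}$};}
\node (T0) at (3.5,1.1) {$T_0$};
\node (T9) at (3.5,-1.1) {$T_9$};
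\draw (E)--(T1)--(T2)--(T3)--(T4)--(T5)--(T6)--(T7)--(T8);
\draw (E) to[out=45,in=180] (T0);
\draw (T0) to[out=0,in=135] (T7);
\draw (E) to[out=-45,in=180] (T9);
\draw (T9) to[out=0,in=-135] (T7);
\end{tikzpicture}
\end{center}
So they meet transversally at smooth points. The graph has no triangle, so no three of them are concurrent.

\smallskip
\emph{Proof of} (iii). Only $T_0$, $T_1$ and $T_9$ meet $E$. If $x$ lies over $T_0$ or $T_9$, then $x+\iota x\sim(\pi^*T_0)|_{\wt E}$, because $\pi^*T_0\sim\pi^*T_9$. As $x\neq\iota x$, the assertion holds for $x$.

Suppose it fails for a point over $T_1$. Pushing forward to $E$, we find that $\OO_E(2T_0-2T_1)$ is trivial. So are $\OO_E(2E)$ and $\OO_E(T_i)$ for $2\leq i\leq 8$. Adding a suitable combination of $T_2,\dots,T_8$ to $2T_0-2T_1-2E\equiv 2f-2e_2$, we get a divisor
\[ G\equiv 2f+e_8+e_9-e_2-e_3-e_4-e_5 \]
with $\OO_E(G)$ trivial. One has $G^2=-2$ and $G\cdot E=0$, so the first two terms of
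\[ 0\longrightarrow\OO_{S_0}(G-E)\longrightarrow\OO_{S_0}(G)\longrightarrow\OO_E\longrightarrow0 \]
have Euler characteristic zero. They cannot both be acyclic, so one of them has $h^0+h^2>0$. By Serre duality, one of $\pm G$, $\pm(G-E)$ is numerically equivalent to an effective divisor. Its components are orthogonal to $e_1$, hence are multiples of $e_1$ or $(-2)$-curves. By \eqref{eq:mod2} and Lemma \ref{lem:roots}, the latter have classes $\pm\beta+2ne_1$; the lemma applies because $\beta\cdot e_1\in\{0,1\}$ is even. Thus the class of $G$ lies in $\langle e_1,\dots,e_9\rangle$, which is false.

\smallskip
\emph{Proof of} (iv). The tangent space to $\mathcal D$ at $\CC\Omega$ is $\Omega^\perp/\CC\Omega\cong N\otimes\CC$, and $\lambda_0,\dots,\lambda_9$ is a basis of this nondegenerate space. So, if $\Omega_t$ is a holomorphic generator of the period of $S_t$, the functions $t_i=\Omega_t\cdot\lambda_i=2\Omega_t\cdot\gamma_i$ are local coordinates, and $\gamma_i$ is algebraic exactly where $t_i=0$. The section defining $\Gamma_i$ extends along this hyperplane, because $\OO_{X_0}(\Gamma_i)$ has no higher cohomology.
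\end{proof}

\section{Smoothing combs to nodal elliptic curves}\label{sec:combs}

In this section we produce curves of the following kind on the surfaces $S_t$.

\begin{defn}
A curve on an Enriques surface $S$ is \emph{good} if it is irreducible, nodal, of geometric genus one, and the pull-back of $K_S$ to its normalization is nontrivial.
\end{defn}

We identify $\Pic(S_t)=H^2(S_t,\ZZ)$ with $\Pic(S_0)$, so that $E$ and the $T_i$ define classes on every $S_t$. When $t_i=0$, we also write $\Gamma_i$ and $T_i$ for the deformed curves; after shrinking $B$, the former is still smooth. For $0\leq n\leq9$ we set
\[ B_n=\{t\in B: t_{n+1}=\dots=t_9=0\},\qquad Z_n=T_{n+1}+\dots+T_9. \]
Thus $Z_n$ is a curve on $S_t$ for all $t\in B_n$, with $B_9=B$ and $Z_9=0$.

\subsection{Unramified maps and combs}

\begin{lemma}\label{lem:deform}
Let $s\in B$, and let $\phi_s:D_s\to S_s$ be an unramified map from a connected projective nodal curve of arithmetic genus one, with $\phi_s^*K_{S_s}$ nontrivial. Then $\phi_s$ extends, over a neighborhood of $s$ in $B$, to a family of maps $\phi_t:D_t\to S_t$ with the same properties.
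\end{lemma}

\begin{proof}
The obstructions to deforming $\phi_s$ along with $S_s$ lie in $H^1$ of its normal sheaf, which is the line bundle $\omega_{D_s}\otimes\phi_s^*K_{S_s}^{-1}$ (see \cite[\S2]{GHS} or \cite[\S4]{BHT}). This group is dual to $H^0(\phi_s^*K_{S_s})$. It vanishes, because a nontrivial torsion line bundle on a connected reduced projective curve has no sections. So the deformation space of $\phi_s$ is smooth over $B$. The stated properties are open.
\end{proof}

We apply this to \emph{combs}. Let $s\in B$ have $s_n=0$, and let $A\to S_s$ be a map as in the lemma, with $A$ smooth. Choose $k$ distinct points of $A$ at which it crosses the smooth locus of $T_n$ transversally. At each of them glue a copy $P_j$ of $\Gamma_n$, called a \emph{tooth}, and map it to $T_n$ by $\pi$. The resulting map
\[ \phi_s:D_s=A\cup P_1\cup\dots\cup P_k\longrightarrow S_s \]
again satisfies the hypotheses of the lemma. Moreover, for $t$ near $s$,
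\begin{equation}\label{eq:smooth}
D_t\text{ is smooth if }t_n\neq0.
\end{equation}
Indeed, if the node $A\cap P_j$ persists in $D_t$, then $P_j$ deforms to a rational component of $D_t$. This component lifts to a curve of class $\gamma_n$ on $X_t$, which forces $t_n=0$.

\begin{remark}\label{rem:pairs}
To check nodality we argue as follows. Consider a family of unramified maps $\phi_t$ from projective nodal curves, not necessarily connected, to smooth surfaces. A \emph{double pair} of $\phi_t$ is a pair of distinct points with the same image. It is \emph{transverse} if both points are smooth and the two branches have distinct tangents. A map with smooth source is the normalization of a nodal curve if and only if all its double pairs are transverse and no three points have the same image.

The map between the total spaces is unramified, hence locally injective. So distinct points with the same image cannot collide as $t\to s$. Every sequence of double pairs with $t\to s$ therefore has a subsequence converging to a double pair of $\phi_s$, and likewise for triples. If the limit pair is transverse, so are all nearby double pairs.

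In particular, $Z_n$ stays nodal for $t\in B_n$ near $0$. By Lemma \ref{lem:deform}, a good curve on $S_s$ deforms to a good curve on every nearby $S_t$.
\end{remark}

\subsection{The first tooth}

\begin{prop}\label{prop:first}
For every $a\geq1$ there are $t\in B_0$ and a good curve $C\sim aE+T_0$ on $S_t$ such that $C+Z_0$ is nodal.
\end{prop}

\begin{proof}
Choose a basis $\ell_1,\ell_2$ of $\pi_1(E)$ such that $\wt E\to E$ has nontrivial monodromy along $\ell_1$. The subgroup $\langle\ell_1,a\ell_2\rangle$ defines a connected \'etale cover $A\to E$ of degree $a$, on which $K_{S_0}$ remains nontrivial. Attach one tooth $\Gamma_0$ to $A$ at a point over $E\cap T_0$, and deform this comb to maps $\phi_t:D_t\to S_t$ over the disc $B_0$.

Let $\wt\phi_t:\wt D_t\to X_t$ be the base change of $\phi_t$ by $\pi$. For $t\neq0$ the curve $\wt D_t$ is smooth, connected and of genus one, by \eqref{eq:smooth}. The curve $\wt D_0$ consists of a connected \'etale cover $\wt A$ of $\wt E$ and two teeth $\Gamma_0$, $\iota\Gamma_0$, attached at points $o,o'\in\wt A$. The map $\phi_0$ meets $Z_0$ transversally, away from the nodes of $D_0$ and of $Z_0$, and this persists for small $t$. As $\pi$ is \'etale, it therefore suffices to prove that, for small $t\neq 0$, the map $\wt\phi_t$ is the normalization of a nodal curve with no node over $Z_0$.

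The pencil $|\wt E|$ deforms to elliptic pencils $\psi_t:X_t\to\PP^1$, since $\OO_{X_0}(\wt E)$ has no higher cohomology. For $t\neq0$ the map $\psi_t\circ\wt\phi_t$ has degree
\[ \wt E\cdot(a\wt E+\Gamma_0+\iota\Gamma_0)=2. \]
Let $\sigma_t$ be its covering involution. Every double pair of $\wt\phi_t$ has the form $(p_t,\sigma_tp_t)$. In particular, no three points have the same image.

We determine the limit of $\sigma_t$. Contracting the two teeth in the total space of the $\wt D_t$ gives a smooth family of genus one curves with central fiber $\wt A$. A fiber of $\psi_0$ other than $\wt E$ meets each tooth once and misses $\wt A$. Its deformations thus cut out two sections of this smooth family, through $o$ and $o'$, and $\sigma_t$ is the involution defined by the degree two linear system of their sum. So $\sigma_t$ extends holomorphically to the involution $\sigma_0$ of $\wt A$ defined by $|o+o'|$. On $\wt A$ we have
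\begin{equation}\label{eq:tau}
\wt\phi_0\circ\sigma_0=\tau\circ\wt\phi_0,
\end{equation}
where $\tau$ is the involution of $\wt E$ defined by the degree two divisor $(\pi^*T_0)|_{\wt E}$.

Now take a sequence of double pairs $(p_t,\sigma_tp_t)$, with $t\to0$, converging to a double pair $(p,q)$ of $\wt\phi_0$ with image $x$. By Remark \ref{rem:pairs}, it is enough to show that $x$ does not lie over $Z_0$ and that these pairs are eventually transverse.

If $x\notin\wt E$, then $p$ and $q$ lie on different teeth, and $x$ lies over the node of $T_0$. Both assertions follow from Proposition \ref{prop:special}(ii).

If $x\in\wt E$, then $p,q\in\wt A$ and $q=\sigma_0p$. So $\tau x=x$ by \eqref{eq:tau}, and Proposition \ref{prop:special}(iii) shows that $x$ does not lie over $T_0+Z_0$. In particular, the contraction is an isomorphism near $p$ and $q$. Choose tangent vectors $\xi_t$ to $\wt D_t$ at $p_t$ converging to a nonzero vector at $p$, and set
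\[ w_t=d\wt\phi_t(\xi_t),\qquad w'_t=d(\wt\phi_t\circ\sigma_t)(\xi_t). \]
These vectors span the tangents to the two branches. We have $d\psi_t(w_t)=d\psi_t(w'_t)$, and this is nonzero because $p_t\neq\sigma_tp_t$. So if the branches were tangent, we would have $w_t=w'_t$. But $w_t$ tends to a vector $w\neq0$, whereas $w'_t$ tends to $d\tau(w)=-w$ by \eqref{eq:tau}. Hence the pairs are eventually transverse.
\end{proof}

\subsection{Parallel teeth}

\begin{prop}\label{prop:teeth}
Let $1\leq n\leq9$ and $s\in B_{n-1}$. Let $C\subset S_s$ be a good curve such that $C+Z_{n-1}$ is nodal, and let $0\leq k\leq C\cdot T_n$. Then there are $t\in B_n$ and a good curve $C'\sim C+kT_n$ on $S_t$ such that $C'+Z_n$ is nodal.
\end{prop}

\begin{proof}
As $C+T_n+Z_n$ is nodal, $C$ and $T_n$ meet transversally in $C\cdot T_n$ points. Choose $k$ of them, and attach there teeth $P_1,\dots,P_k$, copies of $\Gamma_n$, to the normalization $A$ of $C$. Deform this comb to maps $\phi_t:D_t\to S_t$ over $B_n$, and extend them by $\pi$ to
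\[ \phi_t:D_t\sqcup\Gamma_{n+1}\sqcup\dots\sqcup\Gamma_9\longrightarrow S_t. \]
From now on $t\in B_n$ is close to $s$ and $t_n\neq0$, so the source is smooth by \eqref{eq:smooth}. We show that $\phi_t$ is the normalization of a nodal curve. Then $C'=\phi_t(D_t)$ is as required.

The image of $\phi_s$ is nodal. So a double pair of $\phi_s$ is transverse, unless it consists of one point of $\Gamma_n$ taken on two different teeth $P_i$ and $P_j$. We claim that a pair of this last kind is not a limit of double pairs of the $\phi_t$.

Let $\Delta_i\subset A$ be a small closed disc around $A\cap P_i$, and set $V_i=P_i\cup\Delta_i$. The map $\phi_s|_{V_i}$ lifts to an embedding in $X_s$. It sends $P_i$ to $\Gamma_n$, and $\Delta_i$ to a disc crossing $\Gamma_n$ once, transversally. Do the same for $j$. The two discs are disjoint, because the teeth are attached at distinct points of $T_n$. So neither of the $2$-chains $V_i,V_j$ in $X_s$ meets the boundary of the other. Their topological intersection number is therefore defined, and it equals
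\[ (\Gamma_n+\Delta_i)\cdot(\Gamma_n+\Delta_j)=-2+1+1+0=0. \]
In $D_t$ the nodes are smoothed, and $V_i,V_j$ become closed discs $V_{i,t},V_{j,t}$. The two lifts deform to holomorphic maps of these discs to $X_t$. During the deformation each image stays away from the boundary of the other, so the intersection number remains $0$. The pairs in $V_{i,t}\times V_{j,t}$ with the same image in $X_t$ form a compact analytic subset of an open bidisc, hence a finite set. Each of them contributes positively to the intersection number, so there are none. As $\pi$ is a local isomorphism, this proves the claim.

Thus every limit of double pairs is transverse, and by Remark \ref{rem:pairs} all double pairs of $\phi_t$ are transverse. If three points had the same image for $t$ arbitrarily close to $s$, their limits would give three pairwise transverse branches of $C+Z_{n-1}$ through one point. This is impossible, since that curve is nodal.
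\end{proof}

\section{Isotropic decompositions of the polarizations}\label{sec:iso}

To see that our curves reach all the required components of $\E_g$, we use Knutsen's description of these components. In the notation of \cite{Kn}, our $e_1,\dots,e_7,e_0,e_8,e_9,f$ are $E_1,\dots,E_7,E_8,E_9,E_{10},E_{9,10}$.

\begin{thm}[{\cite[Thms.~5.7 and 5.9]{Kn}}]\label{thm:kn}
For $(S,L)\in\E_g$ there are unique nonnegative integers $a_1,\dots,a_9,b$ with
\[ a_1\geq\dots\geq a_7,\qquad a_8+a_9\geq b\geq a_8\geq a_9, \]
such that some isometry $\Num(S)\cong M$ sends $L$ to $a_1e_1+\dots+a_9e_9+bf$. The irreducible components of $\E_g$ are the nonempty loci obtained by fixing these integers and prescribing whether $L$ is $2$-divisible in $\Pic(S)$.
\end{thm}

\begin{lemma}\label{lem:form}
Let $\E$ be as in Theorem \ref{thm:main}. There are integers
\[ a\geq k_1\geq\dots\geq k_8\geq0\qquad\text{and}\qquad 1\leq b\leq a \]
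such that $\E$ consists of the polarized Enriques surfaces $(S,L)$ for which $L\notin2\Pic(S)$ and some isometry $\Num(S)\cong M$ sends $L$ to
\[ ae_1+k_1\alpha_1+\dots+k_8\alpha_8+bf. \]
\end{lemma}

\begin{proof}
Take the class $\sum a_ie_i+bf$ attached to $\E$ by Theorem \ref{thm:kn}. If $b=0$, then $a_8=a_9=0$, and $a_1\geq a_2\geq1$ because the class has positive square. In this case apply the reflection in the root $f-e_2$, which exchanges $e_2$ with $f$ and fixes $e_1,e_3,\dots,e_7$. So in all cases we obtain a class $\sum a_ie_i+bf$ with $a_i\geq0$ and $1\leq b\leq\sum a_i$. Now set $a=a_1+\dots+a_9$ and $k_i=a_{i+1}+\dots+a_9$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Elliptic curves}
Take $a,k_1,\dots,k_8,b$ from Lemma \ref{lem:form}. Set $k_9=b-1$ and
\[ L_n=aE+T_0+k_1T_1+\dots+k_nT_n\qquad(0\leq n\leq 9). \]
From the graph in \S\ref{sec:special} we read off
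\[ L_0\cdot T_1=a,\qquad L_{n-1}\cdot T_n\geq k_{n-1}\quad(2\leq n\leq8),\qquad L_8\cdot T_9\geq a. \]
Hence $0\leq k_n\leq L_{n-1}\cdot T_n$ for all $n\geq1$. Apply Proposition \ref{prop:first}, and then Proposition \ref{prop:teeth} for $n=1,\dots,9$. This gives a good curve in $|L_9|$ on some $S_t$. By Remark \ref{rem:pairs}, there is one for all $t$ in a nonempty open subset $W\subset B$.

A very general $S_t$ has no $(-2)$-curves, and $L_9$ is effective of square $2g-2>0$. So, after shrinking $W$, the class $L_9$ is ample on $S_t$ for all $t\in W$. The classes $E,T_1,\dots,T_9$ form a basis of $\Num(S_0)$, and $T_0-T_9\sim K_{S_0}$. So $E,T_0,\dots,T_9$ form a basis of $\Pic(S_0)/2\Pic(S_0)$. Since $T_0$ has coefficient $1$ in $L_9$, this class is not $2$-divisible. By Lemma \ref{lem:form}, the pairs $(S_t,L_9)$ with $t\in W$ belong to $\E$.

The period map is a local isomorphism on $B$, so these pairs cover a nonempty Euclidean open subset of $\E$. The existence of a good curve in $|L|$ is a constructible condition on $(S,L)$, and $\E$ is irreducible. Hence $|L|$ contains a good curve for general $(S,L)\in\E$.

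\subsection{Curves with fewer nodes}
We finish with Severi's classical argument, as in \cite[Cor.~1]{note}. Let $C\in|L|$ be good, with normalization $\nu:A\to C$, and let $\Sigma$ be the set of its $g-1$ nodes. By adjunction,
\[ \mathcal I_{\Sigma/C}\otimes\OO_C(C)\cong\nu_*\nu^*\OO_C(-K_S). \]
This sheaf has no cohomology, since $\nu^*\OO_C(-K_S)$ is nontrivial of degree zero on the elliptic curve $A$. As $h^1(\OO_S)=0$, the evaluation map
\[ T_{[C]}|L|=H^0(\OO_C(C))\longrightarrow H^0(\OO_\Sigma(C))\cong\CC^{g-1} \]
is defined on the tangent space to $|L|$, and it is an isomorphism. It is the differential of the map from a neighborhood of $[C]$ in $|L|$ to the product of the versal deformation spaces of the nodes. So there are local coordinates $z_1,\dots,z_{g-1}$ on $|L|$ such that the $j$th node persists exactly where $z_j=0$. Curves near $C$ are irreducible and have no other singularities. Near $[C]$, the variety $V_{|L|,\delta}(S)$ is therefore the locus where exactly $\delta$ of the coordinates vanish. For every $0\leq\delta<g$, this locus is nonempty and smooth of dimension $g-1-\delta$. \qed

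\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem{BHT} F.~Bogomolov, B.~Hassett, Yu.~Tschinkel, \emph{Constructing rational curves on K3 surfaces}, Duke Math. J. \textbf{157} (2011), 535--550; arXiv:0907.3527.

\bibitem{Ch1} X.~Chen, \emph{Rational curves on K3 surfaces}, J. Algebraic Geom. \textbf{8} (1999), 245--278.

\bibitem{Ch2} X.~Chen, \emph{A simple proof that rational curves on K3 are nodal}, Math. Ann. \textbf{324} (2002), 71--104.

\bibitem{CGL} X.~Chen, F.~Gounelas, C.~Liedtke, \emph{Curves on K3 surfaces}, Duke Math. J. \textbf{171} (2022), 3283--3362.

\bibitem{note} C.~Ciliberto, T.~Dedieu, C.~Galati, A.~L.~Knutsen, \emph{A note on Severi varieties of nodal curves on Enriques surfaces}, in: Birational Geometry and Moduli Spaces, Springer INdAM Ser. \textbf{39}, 29--36; arXiv:1811.06435.

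\bibitem{CDGK2} C.~Ciliberto, T.~Dedieu, C.~Galati, A.~L.~Knutsen, \emph{Severi varieties on blow-ups of the symmetric square of an elliptic curve}, Math. Nachr. \textbf{296} (2023), 574--587.

\bibitem{CDGK} C.~Ciliberto, T.~Dedieu, C.~Galati, A.~L.~Knutsen, \emph{Nonemptiness of Severi varieties on Enriques surfaces}, Forum Math. Sigma \textbf{11} (2023); arXiv:2109.10735.

\bibitem{CD} F.~Cossec, I.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math. \textbf{76}, Birkh\"auser, Boston, 1989.

\bibitem{GHS} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{HS} K.~Hulek, M.~Sch\"utt, \emph{Enriques surfaces and Jacobian elliptic K3 surfaces}, Math. Z. \textbf{268} (2011), 1025--1056.

\bibitem{Ke} M.~Kemeny, \emph{Stable maps and singular curves on K3 surfaces}, arXiv:1507.00230.

\bibitem{Kn} A.~L.~Knutsen, \emph{On moduli spaces of polarized Enriques surfaces}, J. Math. Pures Appl. \textbf{144} (2020), 106--136.

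\bibitem{KLM} A.~L.~Knutsen, M.~Lelli-Chiesa, G.~Mongardi, \emph{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. \textbf{749} (2019), 161--200.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem{LL} J.~Li, C.~Liedtke, \emph{Rational curves on K3 surfaces}, Invent. Math. \textbf{188} (2012), 713--727.

\bibitem{MM} S.~Mori, S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, in: Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, Berlin, 1983, 334--353.

\bibitem{Pe} S.~Pesatori, \emph{Nodal rational curves on Enriques surfaces of base change type}, arXiv:2412.06426.

\bibitem{Sev} F.~Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Teubner, Leipzig, 1921.

\end{thebibliography}
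\end{document}
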